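\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large \bf Extended Affine Lie Algebras over Quantum Tori\\[3pt] and Their Integrable Modules}
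\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we determine which extended affine Lie algebras coordinatized by quantum tori have integrable modules like the standard modules of affine Lie algebras. Let $A$ be a quantum torus in $r$ variables and let $\LL$ be the universal central extension of $\sll_n(A)$, $n\ge 2$. We prove that $\LL$ has a cyclic integrable module with infinitely many $\sll_n$-weights if and only if $A$ contains a subtorus in $r-1$ variables whose parameters are roots of unity. In that case $\LL$ already has a restricted integrable module of nonzero level. No grading, restrictedness or finiteness of weight spaces is assumed. The condition fails for very general parameters when $r\ge 3$, and whenever it fails we classify all irreducible integrable $\LL$-modules by their highest weight spaces. For $n\ge 3$ and every $A$ we also determine the possible levels, exactly if $r\le 4$ and up to finite index in general.
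\end{abstract}

\section{Introduction}

Let $\hat{\mathfrak g}$ be the affine Lie algebra of a finite-dimensional simple Lie algebra $\mathfrak g$. By \cite{C}, \cite{CP}, its irreducible integrable modules with finite-dimensional weight spaces are of two kinds. Those of level zero have finitely many weights with respect to $\mathfrak g$. Those of nonzero level have infinitely many; they are the standard modules and their duals, and they are governed by the simple affine vertex algebras.

Both kinds persist for toroidal Lie algebras (see \cite{R1}). Building on \cite{LTW}, Kong, Li, Tan and Wang \cite{KLTW} determined the integrable simple toroidal vertex algebras of $\hat{\mathfrak g}\otimes\C[t_1^{\pm1},\dots,t_r^{\pm1}]$. They showed that the irreducible modules of these algebras are tensor products of standard modules evaluated at points of the torus. The wider aim is such a theory for all extended affine Lie algebras \cite{AABGP}. The centreless core of one of these is either a multiloop algebra or $\sll_n(A)$, where $A$ is a quantum torus having a parameter which is not a root of unity (see \cite{N}, \cite{ABFP}). For multiloop algebras, evaluation again supplies modules of the second kind (see \cite{RS}). For the remaining family there are no evaluation maps.

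When $A$ has two variables, modules of the second kind are known to exist \cite{GL}, \cite{BS}, \cite{G}. In that case the irreducible integrable modules with finite-dimensional weight spaces were studied in \cite{R2} and \cite{HZ}, and restricted modules were related to vertex algebras in \cite{CLTW} and \cite{CTY}. These works assume either finite-dimensional weight spaces or restrictedness, which provides a highest weight vector or a field to start from. One may therefore ask whether, in more variables, there are integrable modules of a new type, which are invisible to both assumptions.

In this paper, we answer this existence question for every quantum torus. Let $A$ have $r$ variables, so that it is graded by $\Z^r$, and write $ab=q(a,b)ba$ for homogeneous $a,b$. We call a nonzero homomorphism $k:\Z^r\to\Z$ a \emph{rational direction} if $q(a,b)$ is a root of unity whenever the degrees of $a$ and $b$ lie in $\ker k$. Let $\LL$ be the universal central extension of $\sll_n(A)$, with $n\ge2$. An $\LL$-module is called integrable if the root vectors act locally nilpotently; nothing else is required. Our main result (Theorem \ref{main}) is the following dichotomy.
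\begin{itemize}
\item If $A$ has a rational direction, then $\LL$ has a restricted integrable module of nonzero level.
\item If $A$ has no rational direction, then every cyclic integrable $\LL$-module has only finitely many $\sll_n$-weights.
\end{itemize}
For $r\ge3$ the second case occurs outside a countable union of proper subvarieties of the parameter space. Thus almost all of these extended affine Lie algebras have no analogue of a standard module, restricted or not, even at level zero. For them we obtain all irreducible integrable modules (Corollary \ref{classification}): they correspond to the irreducible modules of the associative algebras studied by Manning, Neher and Salmasian \cite{MNS}. For $n\ge3$ and arbitrary $A$, we show (Theorem \ref{levels}) that the level $k$ of an integrable module satisfies
\begin{equation}\label{wedge}
q(a_2,a_3)^{k(a_1)}\,q(a_3,a_1)^{k(a_2)}\,q(a_1,a_2)^{k(a_3)}=1
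\end{equation}
for all homogeneous $a_1,a_2,a_3$. This condition is sufficient if $r\le4$, and sufficient up to a multiple in general. We do not classify the irreducible integrable modules when a rational direction exists.

The difficulty in the second case is that an arbitrary integrable module carries no fields, and that a module of level zero may have infinitely many weights, as does the tensor product of a standard module with its dual. We replace fields by the power series $e((1-zx)^{-1})$, where $e(a)$ is a root vector and $x\in A$ is homogeneous. Integrability forces this series to be nilpotent on each vector. If the module has unbounded weights in the direction of $x$, then on a suitable subquotient a power of the series behaves like a lattice vertex operator. Its orders of vanishing define a homomorphism $k$, and an exchange relation shows that $k$ is a rational direction. A separate argument with symmetric tensors passes from the individual directions to all of $A$.

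We mention the origins of several ideas. The relation $e(z)^{\ell+1}=0$ on standard modules of level $\ell$, and the role of $e(z)^\ell$ as a vertex operator, go back to Lepowsky and Primc \cite{LP}. Vanishing conditions on diagonals were used by Feigin and Stoyanovsky \cite{FS}. The modules in the first case are fermionic Fock spaces as in \cite{GL} and \cite{G}, and we claim no novelty for them. The proof of (\ref{wedge}) uses the commutator calculus of Steinberg symbols (see \cite{M}). Our criterion is in the spirit of the results of McConnell and Pettit \cite{MP} on the absence of small modules over generic quantum tori.

The plan of the paper is the following. Section 2 contains the definitions and a lemma on resolvents. In Section 3, we show that boundedness can be tested one direction at a time. In Section 4, we produce a rational direction from an unbounded module. In Section 5, we prove the dichotomy and classify irreducible modules. Section 6 treats levels.

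\section{Quantum tori and integrable modules}

In this section, we fix notation and record what integrability says about certain power series.

Fix integers $r\ge1$ and $n\ge2$, and nonzero complex numbers $q_{ij}$ for $1\le i<j\le r$. The \emph{quantum torus} $A$ is the algebra generated by $t_1^{\pm1},\dots,t_r^{\pm1}$ with relations $t_it_j=q_{ij}t_jt_i$ for $i<j$. Set $\Gamma=\Z^r$. A \emph{monomial} of degree $(m_1,\dots,m_r)\in\Gamma$ is a nonzero multiple of $t_1^{m_1}\cdots t_r^{m_r}$. For monomials $a,b$ we have $ab=q(a,b)ba$, where $q$ is an alternating bicharacter of $\Gamma$. Here and below, a function on $\Gamma$ is applied to a monomial through its degree.

\begin{de}
A \emph{rational direction} is a nonzero homomorphism $k:\Gamma\to\Z$ such that all values of $q$ on $\ker k\times\ker k$ are roots of unity.
\end{de}

Let $\LL$ be the universal central extension of $\sll_n(A)=[\gl_n(A),\gl_n(A)]$, with kernel $Z$. The subalgebra $\sll_n(\C)$ lifts uniquely to $\LL$. Let $\h$ be its diagonal Cartan subalgebra, with roots $\alpha_{ij}$. For $i\ne j$ and $a\in A$, the matrix $aE_{ij}$ has a unique lift $e_{ij}(a)$ of weight $\alpha_{ij}$. We have $\LL=\n_-\oplus\LL_0\oplus\n_+$, where $\LL_0$ is the zero weight space and $\n_+=\sum_{i<j}e_{ij}(A)$. Set
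$$e(a)=e_{12}(a),\quad f(a)=e_{21}(a),\quad H(a,b)=[e(a),f(b)],\quad h=H(1,1).$$
Comparing weights and multiplying matrices, we get
\begin{equation}\label{rel}
[e(A),e(A)]=0,\qquad (\ad e(A))^3\LL=0,\qquad [H(a,b),e(c)]=e(abc+cba).
\end{equation}
We denote by $P$ the commutative algebra $U(e(A))$.

\begin{de}
An $\LL$-module is \emph{integrable} if $e_{ij}(a)$ acts locally nilpotently for all $i\neq j$ and all monomials $a$. An integrable module is \emph{locally bounded} if each of its cyclic submodules has finitely many $\h$-weights. A module is \emph{restricted} if there is a nonzero homomorphism $k:\Gamma\to\Z$ such that each vector is killed by all $e_{ij}(a)$ with $a$ a monomial and $k(a)$ sufficiently large.
\end{de}

Let $V$ be an integrable module. Since $e_{ij}(A)$ is abelian, $e_{ij}(a)$ is locally nilpotent for every $a\in A$. By $\sll_2$-theory $\h$ acts semisimply, and the set of weights is stable under the Weyl group. An \emph{inner automorphism} of $\LL$ is a product of automorphisms $\exp\ad e_{ij}(a)$. It is implemented on $V$ by the corresponding product of operators $\exp e_{ij}(a)$.

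For a monomial $a$, set $\cc(a)=H(a,a^{-1})-h\in Z$. Inner automorphisms fix $Z$, so any other pair of indices gives the same element. Define operators on $V$ by
$$s_{ij}(a)=\exp e_{ij}(a)\,\exp(-e_{ji}(a^{-1}))\,\exp e_{ij}(a),\qquad T_{ij}(a)=s_{ij}(a)s_{ij}(1)^{-1},$$
and write $s(a)=s_{12}(a)$ and $T(a)=T_{12}(a)$. Modulo $Z$, conjugation by $T_{ij}(a)$ is conjugation by the diagonal matrix with entries $a$ and $a^{-1}$ in places $i$ and $j$, and $1$ elsewhere. Comparing $h$-weights, and using the reflection formula for $\sll_2$-triples, we get
\begin{equation}\label{conj}
\begin{gathered}
T(a)e(b)T(a)^{-1}=e(aba),\qquad T(a)f(b)T(a)^{-1}=f(a^{-1}ba^{-1}),\\
T_{ij}(a)\,\eta\,T_{ij}(a)^{-1}=\eta+\alpha_{ij}(\eta)\cc(a)\qquad(\eta\in\h).
\end{gathered}
\end{equation}
Applying this to $H(b,b^{-1})$ gives $\cc(aba)=2\cc(a)+\cc(b)$, and hence $\cc$ is additive on $\Gamma$.

The operators $h$ and $h+\cc(a)$ commute and are diagonalizable with integer eigenvalues. Thus $V$ is a direct sum of submodules, on each of which $\cc(a)$ acts as $k(a)$ for a homomorphism $k:\Gamma\to\Z$. Such a submodule is said to have \emph{level} $k$. On it, $T(a)$ changes $h$-eigenvalues by $-2k(a)$. In particular,
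\begin{equation}\label{levelzero}
\text{a locally bounded module has level zero.}
\end{equation}

Let $z$ be a formal variable, and extend $e$ and $f$ to $A[[z]]$ coefficientwise. The \emph{order} of a power series is its order of vanishing at $z=0$; it is infinite for the zero series.

\begin{lem}\label{resolvent}
Let $V$ be integrable, let $a\in A$, and set $u=1-za$. Let $v\in V$ be nonzero with $hv=mv$, and let $j\ge0$.

{\rm (1)} If $j$ is large, then $e(u^{-1})^jv=0$ and $f(u^{-1})^jv=0$.

{\rm (2)} If $j+m\le0$, then $e(u^{-1})^jv\ne0$.

{\rm (3)} If $j+m\ge0$, then the series $e(u^{-1})^jv$ and the polynomial $f(u)^{j+m}v$ have the same order. Moreover, the coefficients of $e(u^{-1})^jv$ lie in $PV_0$, where $V_0$ is the finite-dimensional space spanned by the coefficients of the $f(u)^iv$ with $i\ge j+m$.
\end{lem}

\begin{proof}
The Lie algebra $\sll_2\otimes\C[X]$ is perfect and has no nontrivial central extension \cite{Ka}. So the homomorphism to $\sll_n(A)$ given by $X\mapsto a$ lifts to $\LL$, and $H(a^i,a^j)$ depends only on $i+j$. Hence $(e(u^{-1}),h,f(u))$ is an $\sll_2$-triple. It acts locally finitely on $V[z]/z^dV[z]$ for every $d$.

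Now let $(E,h,F)$ be a triple acting locally finitely on a module, and let $hv=mv$. If $j+m\le0$, then $E^jv=0$ only when $v=0$. If $j+m\ge0$, then $E^jv=0$ if and only if $F^{j+m}v=0$, because both say that $v$ has no component of highest weight $\ge m+2j$. Applying this in the quotient by the submodule generated by $F^{j+m}v$, we see that $E^jv$ is a combination of vectors $E^{i'}F^iv$ with $i\ge j+m$. Letting $d$ vary, we obtain (2) and (3).

Since $f(1)$ and $f(a)$ commute and are locally nilpotent, $f(u)^iv=0$ for large $i$. This shows that $V_0$ is finite-dimensional and gives the first half of (1). The second half follows by exchanging $e$ and $f$.
\end{proof}

\section{Null subspaces and local boundedness}

In this section, we show that local boundedness can be tested on finitely many Laurent polynomial subalgebras of $A$. Throughout, $V$ is an integrable $\LL$-module. Let $U_p\subset U(\LL)$ be the span of the products of elements of $\LL$ in which at most $p$ factors lie outside $Z$.

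\begin{de}
A subspace $\fa\subset P$ is \emph{null} on $V$ if for every $v\in V$ there is an $N$ with $\fa^Nv=0$.
\end{de}

Since $P$ is commutative, a finite sum of null subspaces is null. If $V\ne0$, then a null subspace kills some nonzero vector.

\begin{lem}\label{leibniz}
If $\fa\subset P$ and $\fa^Nv=0$, then $\fa^{N+2p}U_pv=0$. In particular, the vectors killed by a power of $\fa$ form a submodule. The same holds with $U(f(A))$ in place of $P$.
\end{lem}

\begin{proof}
The left and right multiplications by elements of $P$ generate a commutative algebra of operators on $U(\LL)$. For $\phi\in P$, the operator $\ad\phi$ lies in the ideal of this algebra generated by $\ad e(A)$. By (\ref{rel}), a product of three operators $\ad\phi$ therefore kills $\LL$. For $\xi\in\LL$ and $\phi_i\in\fa$, we get
$$\phi_1\cdots\phi_{N+2}\,\xi\,v=\sum_{|S|\le2}\Big(\prod_{i\in S}\ad\phi_i\Big)(\xi)\prod_{i\notin S}\phi_i\,v=0.$$
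The lemma follows by induction on $p$.
\end{proof}

For a subspace $Y\subset A$, let $S^K(Y)\subset A^{\otimes K}$ be the space of symmetric tensors in $Y^{\otimes K}$. We identify $S^K(A)$ with the degree $K$ part of $P$ by $a^{\otimes K}\mapsto e(a)^K$. It is also a subalgebra of $A^{\otimes K}$, and we write $*$ for this second product. If $Y$ is a unital subalgebra, then by Newton's identities $S^K(Y)$ is generated under $*$ by the elements $\sum_i1\otimes\cdots\otimes a\otimes\cdots\otimes1$ with $a\in Y$. Left and right $*$-multiplication by such an element are the restrictions of the derivations $L_a$ and $R_a$ of $P$ given by
$$L_a\,e(b)=e(ab),\qquad R_a\,e(b)=e(ba).$$

We have the following stability property:

\begin{prop}\label{stable}
If $\fa\subset S^K(A)$ is null on $V$, then so is $g*\fa*g'$ for all $g,g'\in S^K(A)$.
\end{prop}

\begin{proof}
Let $\fa$ be any null subspace of $P$. We first show that $D_a\fa$ is null, where $D_a=L_a+R_a$ and $a\in A$.

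Set $u=1-za$. The formula defining $T(u)$ makes sense on each $V[z]/z^dV[z]$, and so on $V[[z]]$. As in (\ref{conj}), $T(u)e(b)T(u)^{-1}=e(ubu)$. Therefore
$$T(u)\,\phi\,T(u)^{-1}=\phi-zD_a\phi+O(z^2)\in P[z]\qquad\text{for }\phi\in P.$$

Fix $v\in V$. The operator $T(u)^{-1}$ is a product of exponentials of $\pm e(1)$, $\pm f(1)$, $\pm e(u)$ and $\pm f(u^{-1})$. Let $\xi$ be one of these series. A power of $\xi$ kills $v$, by Lemma \ref{resolvent}(1) in the last case. Apply Lemma \ref{leibniz} to the span of the coefficients of this power. It shows that for each $p$ a single power of $\xi$ kills $U_pv$, so that $\exp\xi$ maps $(U_pv)[[z]]$ into $(U_{p'}v)[[z]]$ for some $p'$. Hence $T(u)^{-1}v\in(U_pv)[[z]]$ for some $p$.

Choose $N$ with $\fa^NU_pv=0$. For $\phi_1,\dots,\phi_N\in\fa$ we obtain
$$0=T(u)\phi_1\cdots\phi_NT(u)^{-1}v=\prod_{i=1}^N\big(\phi_i-zD_a\phi_i+O(z^2)\big)v.$$
In the coefficient of $z^N$, every term other than $\pm\prod_iD_a\phi_i$ has some $\phi_i$ as a factor. Thus $(D_a\fa)^Nv\subset\fa Pv$. It follows that $(D_a\fa)^{Nj}v\subset P\fa^jv$, which is zero for large $j$. So $D_a\fa$ is null.

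The derivations of $P$ which take null subspaces to null subspaces form a Lie algebra. It contains all $D_a$, and hence all $[D_a,D_b]=L_{[a,b]}-R_{[a,b]}$. So it contains $L_c$ and $R_c$ for every commutator $c$. A noncentral monomial is a commutator, while $L_c=R_c=\frac12D_c$ for central $c$. Thus the Lie algebra contains every $L_a$ and $R_a$, and the proposition follows.
\end{proof}

Call a subalgebra $\ft\subset\LL$ \emph{tame} on $V$ if for every $v\in V$ there is a $p$ with $U(\ft)v\subset U_pv$. The subalgebra $Z$ is tame, and so is $e(Y)$ whenever it is null. Subalgebras of tame subalgebras are tame, and so are their images under inner automorphisms.

\begin{lem}\label{tame}
A subalgebra which is a finite sum of tame subalgebras is tame.
\end{lem}

\begin{proof}
If $\ft=\ft_1+\cdots+\ft_j$, then $U(\ft)=U(\ft_1)\cdots U(\ft_j)$ by the PBW theorem. It remains to note that $U(\ft_i)U_p\subset U_pU(\ft_i)$.
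\end{proof}

\begin{lem}\label{left}
Let $x$ be a monomial and $B=\C[x^{\pm1}]$. Assume that $e(B)$ is null on $V$. Then there is a tame subalgebra $\fH\subset\LL$ which contains, for every $b\in B$, an element whose adjoint action on $P$ is $L_b$.
\end{lem}

\begin{proof}
Let $y\in\{1,t_1,\dots,t_r\}$. By Proposition \ref{stable}, $e(By)$ is null, and hence tame. The subspace
$$\fs_y=Z+e(By)+f(y^{-1}B)+H(By,y^{-1})$$
is a subalgebra, with $\fs_y/Z\cong\sll_2\otimes B$. It is the sum of $Z$, $e(By)$, and the images of $e(By)$ under conjugation by $s(y)$ and by $\exp f(y^{-1})$. So $\fs_y$ is tame, and so is its subalgebra $\fH_y=Z+H(By,y^{-1})$.

Modulo $Z$, all the $\fH_y$ consist of diagonal matrices over the commutative algebra $B$. Hence $\fH=\sum_y\fH_y$ is a subalgebra, and it is tame by Lemma \ref{tame}. By (\ref{rel}), $H(x^jy,y^{-1})$ acts on $P$ as $L_{x^j}+q(x,y)^jR_{x^j}$. If $q(x,t_i)^j\ne1$ for some $i$, then $L_{x^j}$ is a combination of these derivations for $y=1$ and $y=t_i$. Otherwise $x^j$ is central, and $\frac12H(x^j,1)$ acts as $L_{x^j}$.
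\end{proof}

As the main result of this section, we have:

\begin{prop}\label{product}
Let $x_1,\dots,x_s$ be monomials and $B_j=\C[x_j^{\pm1}]$. If every $e(B_j)$ is null on $V$, then so is $e(B_s\cdots B_1)$. If in addition the degrees of the $x_j$ generate $\Gamma$, then $V$ is locally bounded.
\end{prop}

\begin{proof}
Set $Y_0=\C$ and $Y_j=B_jY_{j-1}$; these are subalgebras of $A$. We claim that for all $K$ and $j\geq 1$ there are finitely many tensor products of monomials $\mu$ such that
\begin{equation}\label{finite}
Y_j^{\otimes K}=\sum_\mu\mu*S^K(B_j)*S^K(Y_{j-1}).
\end{equation}
By induction on $j$, we may write $Y_{j-1}^{\otimes K}=\sum\mu'*S^K(Y_{j-1})$ with finitely many such tensors $\mu'$. Each $\mu'$ normalizes $B_j^{\otimes K}$, so
$$Y_j^{\otimes K}=\sum\mu'*B_j^{\otimes K}*S^K(Y_{j-1}).$$
Laurent polynomials in $K$ variables form a finite module over the symmetric ones, with monomial generators. This proves (\ref{finite}). Averaging it over the symmetric group gives
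\begin{equation}\label{finite2}
S^K(Y_j)=\sum_g g*S^K(B_j)*S^K(Y_{j-1})
\end{equation}
for finitely many $g\in S^K(A)$.

Now assume by induction that $e(Y_{j-1})$ is null; the space $e(Y_0)$ is null by integrability. Let $v\in V$, and let $\fH$ be given by Lemma \ref{left} for $B_j$. Since $U(\fH)v\subset U_pv$ for some $p$, Lemma \ref{leibniz} gives a $K$ such that $S^K(Y_{j-1})$ kills $U(\fH)v$. The annihilator of $U(\fH)v$ in $S^K(A)$ is stable under $L_b$ for all $b\in B_j$. So it contains $\fa=S^K(B_j)*S^K(Y_{j-1})$.

By Lemma \ref{leibniz}, $\fa$ is null on $U(\LL)v$. By Proposition \ref{stable} and (\ref{finite2}), so is $S^K(Y_j)=e(Y_j)^K$. Thus a power of $e(Y_j)$ kills $v$. This proves the first assertion.

Finally, suppose that $Y_s=A$. Every $e_{ij}(A)$ is an image of $e(A)$ under an inner automorphism, so $\n_+$ is tame. Hence $U(\n_+)v$ has finitely many weights for each $v$. Every weight of $U(\LL)v=U(\n_-)U(\LL_0)U(\n_+)v$ lies below one of them. Being stable under the Weyl group, the set of weights of $U(\LL)v$ is finite.
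\end{proof}

\section{From unbounded modules to rational directions}

In this section, we fix a monomial $x$ no positive power of which is central, and an integrable module $V$ on which $e(\C[x])$ is \emph{not} null. Our goal is to construct a rational direction.

Set $R(z)=(1-zx)^{-1}$, and let $\fr_j\subset S^j(A)$ be the span of the coefficients of $e(R(z))^j$. In particular, $\fr_1=e(\C[x])$.

\begin{lem}\label{subquotient}
There are an integer $\ell\ge1$ and a nonzero subquotient $W$ of $V$, having a level $\kappa$, such that $\fr_{\ell+1}$ is null on $W$ and the map $e(R(z))^\ell:W\to W[[z]]$ is injective.
\end{lem}

\begin{proof}
Choose a weight vector $v$, in a summand of $V$ having a level, which is killed by no power of $\fr_1$. By Lemma \ref{resolvent}(1), $\fr_jv=0$ for large $j$. Let $\ell$ be the largest integer such that no power of $\fr_\ell$ kills $v$. By Lemma \ref{leibniz}, $\fr_{\ell+1}$ is null on $U(\LL)v$, and the vectors of $U(\LL)v$ killed by a power of $\fr_\ell$ form a proper submodule $V'$. Set $W=U(\LL)v/V'$.

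Let $w\in U(\LL)v$ satisfy $hw=mw$ and $\fr_\ell w\subset V'$. We must show that $w\in V'$. If $\ell+m\le0$, this is Lemma \ref{resolvent}(2) for $W$. Otherwise, Lemma \ref{resolvent}(3) for $W$ shows that the coefficients of $f(1-zx)^iw$ with $i\ge\ell+m$ lie in $V'$. They span a finite-dimensional space $V_0$, so $\fr_\ell^NV_0=0$ for some $N$. By Lemma \ref{resolvent}(3) for $V$, we have $\fr_\ell w\subset PV_0$. Thus $\fr_\ell^{N+1}w=0$, as required.
\end{proof}

Set $\chi(a)=q(a,x)$. For every monomial $a$ we have
\begin{equation}\label{shift}
aR(z)=R(\chi(a)z)\,a.
\end{equation}
By the assumption on $x$, the character $\chi$ has infinite image. The group $2\Gamma$ is not a finite union of cosets of subgroups of infinite index. So we can choose squares of monomials $y_2,\dots,y_r$ such that the degrees of $x,y_2,\dots,y_r$ are linearly independent and $\chi$ is injective on
$$\Y=\{1,y_2,\dots,y_r\}.$$
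For $y\in\Y$, set
$$E_y(z)=e(R(z)y),\qquad \Psi_y(z)=E_y(z)^\ell.$$
If $y=a^2$, then (\ref{conj}) and (\ref{shift}) give
\begin{equation}\label{types}
T(a)E_1(z)T(a)^{-1}=E_y(\chi(a)z).
\end{equation}
Hence every $\Psi_y(z)$ is injective on $W$.

Let $C\subset A$ be the span of the monomials $y'y^{-1}$ with $y,y'\in\Y$. Let $M$ be the space of all $w\in W$ such that
\begin{equation}\label{rankone}
e(\mu R(z)\nu)^{\ell+1}w=0\qquad\text{for all }\mu,\nu\in C.
\end{equation}
The coefficients of these series lie in the sum of the spaces $g*\fr_{\ell+1}*g'$, where $g$ and $g'$ run through a basis of $S^{\ell+1}(C)$. This finite sum is null by Proposition \ref{stable}. Therefore $M\ne0$. Clearly $M$ is stable under $P$ and $h$.

We next draw two consequences from (\ref{rankone}).

\begin{lem}\label{vanishing}
For $y,y'\in\Y$ and $w\in M$, the series $\Psi_y(z)\Psi_{y'}(z')w$ is divisible in $M[[z,z']]$ by $\pi_{y,y'}(z,z')^\ell$, where
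$$\pi_{y,y'}(z,z')=(z-z')\Big(\frac{z}{\chi(y)}-\frac{z'}{\chi(y')}\Big).$$
\end{lem}

\begin{proof}
All identities in this proof hold on $M$. In (\ref{rankone}), take $\mu=1$ and $\nu=y+cy'$ with $c\in\C$. The term linear in $c$ gives $\Psi_y(z)E_{y'}(z)=0$. Write $E_{y'}(z')=E_{y'}(z)+(z'-z)G$ with $G\in P[[z,z']]$. Then
$$\Psi_y(z)\Psi_{y'}(z')=(z'-z)^\ell\,\Psi_y(z)G^\ell.$$
Taking $\mu=y+cy'$ and $\nu=1$ instead, we get $\Psi_y(\chi(y)z)E_{y'}(\chi(y')z)=0$ from (\ref{shift}). In the same way, this gives divisibility by the $\ell$-th power of the second factor of $\pi_{y,y'}$. If $y\ne y'$, the two factors are coprime. The claim follows by considering homogeneous components in a basis of $M$.

If $y=y'$, differentiate $E_y(z)^{\ell+1}=0$ to get $\Psi_y(z)\,\partial_zE_y(z)=0$. Expanding $E_y(z')$ to second order in $z'-z$ then gives divisibility by $(z-z')^{2\ell}$.
\end{proof}

\begin{lem}\label{exchange}
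Let $\mu_1,\mu_2,\nu_1,\nu_2\in C$, and set $X_{ij}=e(\mu_iR(z)\nu_j)$. Then
$$X_{11}^\ell X_{22}^\ell=(-1)^\ell X_{12}^\ell X_{21}^\ell\qquad\text{on }M.$$
\end{lem}

\begin{proof}
Regard the $X_{ij}$ as indeterminates, and let $J$ be the ideal generated by all $(\sum_{i,j}c_ic'_jX_{ij})^{\ell+1}$ with $c_i,c_j'\in\C$. By (\ref{rankone}), it suffices to prove the identity modulo $J$.

The group $SL_2(\C)$ acts on the first index and preserves $J$. The ideal $J$ contains every monomial of degree $\ell+1$ in the entries of one row. So the degree $2\ell$ part of the quotient by $J$ has only the weight zero, and $SL_2(\C)$ acts trivially on it. Now apply the element given by $X_{1j}\mapsto X_{2j}$, $X_{2j}\mapsto-X_{1j}$.
\end{proof}

Let $w\in M$ be an eigenvector of $h$, with eigenvalue $m(w)$. For $y\in\Y$, let $o_y(w)$ be the order of the nonzero series $\Psi_y(z)w$, and let $\theta_yw$ be its leading coefficient. Then $\theta_yw\in M$ is an eigenvector of $h$ with eigenvalue $m(w)+2\ell$.

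The following lemma provides a vector on which the $\Psi_y$ behave as lattice vertex operators do on a vacuum vector.

\begin{lem}\label{pure}
There are $w\in M$ and integers $o_y$, for $y\in\Y$, with the following property. For distinct $y,y'\in\Y\setminus\{1\}$,
\begin{equation}\label{three}
\Psi_1(z_1)\Psi_y(z_2)\Psi_{y'}(z_3)\,w=\Pi(z_1,z_2,z_3)^\ell\,z_1^{o_1}z_2^{o_y}z_3^{o_{y'}}\,F(z_1,z_2,z_3),
\end{equation}
where $\Pi=\pi_{1,y}(z_1,z_2)\pi_{1,y'}(z_1,z_3)\pi_{y,y'}(z_2,z_3)$, and $F\in M[[z_1,z_2,z_3]]$ has nonzero constant term.
\end{lem}

\begin{proof}
We first bound the orders. Let $w'\in W$ be nonzero, with $hw'=mw'$ and $E_1(z)^{\ell+1}w'=0$. By Lemma \ref{resolvent}(2), $\ell+m\ge0$. By Lemma \ref{resolvent}(3), $\Psi_1(z)w'$ has the same order as $f(1-zx)^{\ell+m}w'$, which is a polynomial of degree at most $\ell+m$. Since this order is finite, it is at most $\ell+m$.

Let $w\in M$ be an eigenvector of $h$, and let $y=a^2\in\Y$. By (\ref{types}), the previous paragraph applies to $w'=T(a)^{-1}w$, which has eigenvalue $m(w)+\kappa(y)$. We get
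\begin{equation}\label{bound}
o_y(w)-m(w)\le\ell+\kappa(y).
\end{equation}

Next, by Lemma \ref{vanishing}, the series $\Psi_y(z)\Psi_{y'}(z')w$ is divisible by
$$\pi_{y,y'}(z,z')^\ell\,z^{o_y(w)}(z')^{o_{y'}(w)}.$$
Take the coefficient of $z^{o_y(w)}$. Since $\pi_{y,y'}(0,z')$ is a multiple of $(z')^2$, we find
\begin{equation}\label{monotone}
o_{y'}(\theta_yw)\ge o_{y'}(w)+2\ell\qquad\text{for all }y,y'\in\Y.
\end{equation}
Thus none of the integers $o_{y'}(w)-m(w)$ decreases when $w$ is replaced by $\theta_yw$.

By (\ref{bound}), we can choose $w$ so that $\sum_{y\in\Y}(o_y(w)-m(w))$ is maximal. Then equality holds in (\ref{monotone}), and each $\theta_yw$ again attains the maximum. Set $o_y=o_y(w)$. The six linear factors of $\Pi$ and the three variables are pairwise coprime, so Lemma \ref{vanishing} gives (\ref{three}) for some $F$. Take in turn the coefficients of $z_1^{o_1}$, $z_2^{o_y+2\ell}$ and $z_3^{o_{y'}+4\ell}$. We find that $F(0,0,0)$ is a nonzero multiple of $\theta_{y'}\theta_y\theta_1w$, which is nonzero.
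\end{proof}

We can now prove:

\begin{thm}\label{direction}
Let $x$ be a monomial no positive power of which is central. If $e(\C[x])$ fails to be null on some integrable $\LL$-module, then there is a rational direction $k$ with $k(x)>0$.
\end{thm}

\begin{proof}
We keep the notation above. Let $y,y'\in\Y\setminus\{1\}$ be distinct, and set $\alpha=\chi(y)$ and $\beta=\chi(y')$. Consider the $3\times3$ matrix $X_{ij}=e(\mu_iR(z)\nu_j)$, where
$$(\mu_1,\mu_2,\mu_3)=(1,\ y',\ y'y^{-1}),\qquad(\nu_1,\nu_2,\nu_3)=(y,\ 1,\ y(y')^{-1}).$$
By (\ref{shift}), we have
\begin{align*}
X_{11}&=E_y(z),&X_{22}&=E_{y'}(\beta z),&X_{33}&=E_1(\beta z/\alpha),\\
X_{12}&=E_1(z),&X_{23}&=q(y',y)E_y(\beta z),&X_{31}&=E_{y'}(\beta z/\alpha).
\end{align*}
Two applications of Lemma \ref{exchange} give $(X_{11}X_{22}X_{33})^\ell=(X_{12}X_{23}X_{31})^\ell$ on $M$. That is,
\begin{equation}\label{cyclic}
\Psi_1(\beta z/\alpha)\Psi_y(z)\Psi_{y'}(\beta z)\,w=q(y',y)^\ell\,\Psi_1(z)\Psi_y(\beta z)\Psi_{y'}(\beta z/\alpha)\,w.
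\end{equation}

Evaluate both sides by (\ref{three}). With $\Delta$ the Vandermonde product, we have
$$\Pi=\Delta(z_1,z_2,z_3)\,\Delta(z_1,z_2/\alpha,z_3/\beta).$$
On the left of (\ref{cyclic}) the two triples of arguments are $(\beta/\alpha,1,\beta)z$ and $(\beta/\alpha,1/\alpha,1)z$. On the right they are $(1,\beta,\beta/\alpha)z$ and $(1,\beta/\alpha,1/\alpha)z$. These differ by cyclic permutations, so $\Pi$ has the same value on both sides. This value is nonzero because $1,\alpha,\beta$ are distinct. Comparing leading coefficients, we obtain
$$(\beta/\alpha)^{o_1}\beta^{o_{y'}}=q(y',y)^\ell\,\beta^{o_y}(\beta/\alpha)^{o_{y'}}.$$

Let $\Gamma'\subset\Gamma$ be the subgroup of finite index with basis the degrees of $x,y_2,\dots,y_r$. Define a homomorphism $k':\Gamma'\to\Z$ by $k'(x)=\ell$ and $k'(y_i)=o_1-o_{y_i}$. The last equation says that the alternating bicharacter
$$(\gamma,\delta)\mapsto q(\gamma,\delta)^\ell\,q(\delta,x)^{k'(\gamma)}\,q(x,\gamma)^{k'(\delta)}$$
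of $\Gamma'$ is trivial on the pairs $(y_i,y_j)$. It is also trivial when $\gamma$ is the degree of $x$. So it is trivial on $\Gamma'$, and $q^\ell=1$ on $\ker k'\times\ker k'$.

A positive multiple of $k'$ extends to a homomorphism $k:\Gamma\to\Z$. Its kernel contains $\ker k'$ with finite index. Hence $k$ is a rational direction, and $k(x)>0$.
\end{proof}

\section{Integrability and irreducible modules}

In this section, we prove the main theorem and derive the classification. We begin by recalling the Fock space construction (cf.\ \cite{GL}, \cite{G}).

\begin{lem}\label{fock}
Let $k$ be a surjective rational direction, and let $A_0$ be the span of the monomials with degree in $\ker k$. Then $A_0$ has a nonzero finite-dimensional module. If $d$ is the dimension of such a module, then $\LL$ has a nonzero restricted integrable module of level $dk$.
\end{lem}

\begin{proof}
The algebra $A_0$ is finite over its centre, so it has a module $N$ of some finite dimension $d>0$. The grading of $A$ by $k$ gives $A\otimes_{A_0}N=\bigoplus_{j\in\Z}N_j$ with $\dim N_j=d$. In a homogeneous basis of $\C^n\otimes\bigoplus_jN_j$, ordered by degree, $\gl_n(A)$ acts by matrices with finitely many nonzero diagonals.

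A central extension of the Lie algebra of such matrices acts on the semi-infinite wedge space $\mathcal F$ (see \cite{K}, Chapter 14). We take the vacuum $v_0$ to be the wedge of the basis vectors of degree $\ge0$. By universality $\mathcal F$ is an $\LL$-module, on which $Z$ acts by scalars and $e_{ij}(a)$ acts in the natural way on wedges. It is clearly restricted.

Assign to a wedge the energy $\sum|j|$, summed over the degrees $j$ of the basis vectors added to or removed from $v_0$. For a monomial $a$, the operator $e_{ij}(a)$ changes the energy by $-k(a)$. It raises by one the net number of added basis vectors in the $i$-th component of $\C^n$. If this number is $p>0$, the energy is at least $p^2/2d$. So $e_{ij}(a)$ is locally nilpotent.

Finally, if $k(a)\ge0$, then $e(a)v_0=0$ and $e(a)f(a^{-1})v_0=dk(a)v_0$. So the level is $dk$.
\end{proof}

Our main result is:

\begin{thm}\label{main}
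For every quantum torus $A$ and every $n\ge2$, the following are equivalent:

{\rm (1)} Some integrable $\LL$-module is not locally bounded.

{\rm (2)} Some nonzero integrable $\LL$-module has nonzero level.

{\rm (3)} Some nonzero restricted integrable $\LL$-module has nonzero level.

{\rm (4)} $A$ has a rational direction.
\end{thm}

\begin{proof}
Lemma \ref{fock} shows that (4) implies (3). Clearly (3) implies (2), and (2) implies (1) by (\ref{levelzero}).

Assume that (4) fails, and let $V$ be integrable. Not all values of $q$ are roots of unity. So the degrees of the monomials having a central positive power form a proper subgroup $\Gamma_0\subset\Gamma$. The complement of a proper subgroup generates the group. Hence there are monomials $x_1,\dots,x_s$ whose degrees lie outside $\Gamma_0$ and generate $\Gamma$.

By Theorem \ref{direction}, $e(\C[x_j])$ and $e(\C[x_j^{-1}])$ are null on $V$ for each $j$, and so is their sum. By Proposition \ref{product}, $V$ is locally bounded. Thus (1) fails.
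\end{proof}

\begin{rem}
If $r\le2$, every nonzero $k$ is a rational direction. If $r\ge3$ and the $q_{ij}$ are multiplicatively independent, there is none. One irrational parameter can already suffice: there is no rational direction if $r\ge4$, $q_{12}=q_{34}$ is not a root of unity, and all other $q_{ij}$ equal $1$.
\end{rem}

We now recall some results of \cite{MNS}, which apply to any root-graded Lie algebra and in particular to $\LL$. Let $\lambda\in\h^*$ be dominant integral. Consider the $\LL$-modules which are locally finite over $\sll_n(\C)$ and have all weights $\le\lambda$. On the $\lambda$-weight spaces of these modules, $U(\LL_0)$ acts through an explicitly presented quotient $\mathbb S^\lambda$, the \emph{Seligman--Chari--Pressley algebra}. Conversely, every $\mathbb S^\lambda$-module is the $\lambda$-weight space of such a module.

\begin{coro}\label{classification}
Assume that $A$ has no rational direction. Then every irreducible integrable $\LL$-module $V$ has level zero and has a highest $\h$-weight $\lambda$. The map $V\mapsto(\lambda,V_\lambda)$ is a bijection from the isomorphism classes of irreducible integrable $\LL$-modules onto the pairs consisting of a dominant integral weight $\lambda$ and an isomorphism class of irreducible $\mathbb S^\lambda$-modules.
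\end{coro}

\begin{proof}
By Theorem \ref{main}, $V$ has level zero and finitely many weights. Let $\lambda$ be a maximal one. Then $\n_+V_\lambda=0$, and by the PBW theorem all weights are $\le\lambda$ and $V_\lambda$ is an irreducible $\LL_0$-module. Moreover, $V$ is the unique irreducible quotient of $U(\LL)\otimes_{U(\LL_0+\n_+)}V_\lambda$. So the map is well defined and injective.

Conversely, let $N$ be an irreducible $\mathbb S^\lambda$-module. Realize it as the $\lambda$-weight space of a module as in \cite{MNS}. That module has finitely many weights, so it is integrable. The submodule generated by $N$ has an irreducible quotient whose $\lambda$-weight space is $N$.
\end{proof}

The algebras $\mathbb S^\lambda$ for $\sll_n(A)$, $n\ge3$, are computed in \cite{MNS} when the support of $\lambda$ is totally disconnected. For example, $\mathbb S^\lambda\cong S^j(A)$ when $\lambda$ is $j$ times the first fundamental weight.

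The result passes from $\LL$ to the extended affine Lie algebras themselves:

\begin{coro}
Let $\mathcal E$ be an extended affine Lie algebra whose centreless core is $\sll_n(A)$, where $A$ has no rational direction. Then every cyclic integrable $\mathcal E$-module has level zero and finitely many $\h$-weights.
\end{coro}

\begin{proof}
The core of $\mathcal E$ is a quotient of $\LL$, and it has a complement of $\h$-weight zero. By the PBW theorem, $U(\mathcal E)v$ has the same $\h$-weights as $U(\LL)v$. Now apply Theorem \ref{main}.
\end{proof}

\section{Levels of integrable modules}

In this section, $A$ is arbitrary and $n\ge3$. Let $\Lambda$ be the group of homomorphisms $k:\Gamma\to\Z$ which satisfy (\ref{wedge}) for all monomials $a_1,a_2,a_3$.

\begin{thm}\label{levels}
The levels of the nonzero integrable $\LL$-modules form a subgroup of finite index in $\Lambda$. If $r\le4$, this subgroup is $\Lambda$.
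\end{thm}

\begin{proof}
Let $V\ne0$ be integrable of level $k$. Set
$$g_1=T_{12}(a_1),\qquad g_2=T_{13}(a_2),\qquad g_3=T_{12}(a_3),$$
and write $(g,g')=gg'g^{-1}(g')^{-1}$. The commutators $(g_1,g_2)$, $(g_2,g_3)$ and $(g_3,g_1)$ act on $\sll_n(A)$ as conjugation by the constant matrices
\begin{gather*}
\diag(q(a_1,a_2),1,\dots,1),\qquad \diag(q(a_2,a_3),1,\dots,1),\\
\diag(q(a_3,a_1),q(a_3,a_1),1,\dots,1),
\end{gather*}
respectively. An automorphism of $\sll_n(A)$ has only one lift to $\LL$. So on $V$ each of these commutators has the form $\exp(\eta)\zeta$, where $\eta\in\h$ and $\zeta$ commutes with $\LL$, and hence with the $g_i$. By (\ref{conj}),
$$(\exp\eta,\,T_{ij}(a))=\exp(-\alpha_{ij}(\eta)k(a))$$
is a scalar. Thus the $g_i$ generate a nilpotent group of class at most $3$, and
\begin{gather*}
((g_1,g_2),g_3)=q(a_1,a_2)^{-k(a_3)},\qquad((g_2,g_3),g_1)=q(a_2,a_3)^{-k(a_1)},\\
((g_3,g_1),g_2)=q(a_3,a_1)^{-k(a_2)}.
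\end{gather*}
By the Hall--Witt identity, the product of these three scalars is $1$. So $k\in\Lambda$.

Conversely, let $k=jk_0\in\Lambda$, where $j>0$ and $k_0$ is surjective. In (\ref{wedge}), take $k_0(a_1)=k_0(a_2)=0$ and $k_0(a_3)=1$. This shows that $q^j=1$ on $\ker k_0\times\ker k_0$. So $\pm k_0$ are rational directions, and by Lemma \ref{fock} the levels $\pm dk_0$ occur for some $d>0$. Levels add under tensor products. Hence they form a submonoid of $\Lambda$ containing a subgroup of finite index, and such a submonoid is a subgroup.

Suppose that $r\le4$, and let $d$ be the order of the restriction of $q$ to $\ker k_0$. Then $d$ divides $j$. This restriction is obtained by exponentiating an alternating integral form on a lattice of rank at most $3$. So $A_0$ has monomial generators among which at most one pair fails to commute, with commutator a primitive $d$-th root of unity. Therefore $A_0$ has a module of dimension $d$. By Lemma \ref{fock} the level $dk_0$ occurs, and so does its multiple $k$.
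\end{proof}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP}
B. N. Allison, S. Azam, S. Berman, Y. Gao, and A. Pianzola, Extended affine Lie algebras and their root systems, {\em Memoirs Amer. Math. Soc.} {\bf 126}, 1997.

\bibitem[ABFP]{ABFP}
B. Allison, S. Berman, J. Faulkner, and A. Pianzola, Multiloop realization of extended affine Lie algebras and Lie tori, {\em Trans. Amer. Math. Soc.} {\bf 361} (2009), 4807--4842.

\bibitem[BS]{BS}
S. Berman and J. Szmigielski, Principal realization for the extended affine Lie algebra of type $sl_2$ with coordinates in a simple quantum torus with two generators, arXiv:hep-th/9805016.

\bibitem[C]{C}
V. Chari, Integrable representations of affine Lie-algebras, {\em Invent. Math.} {\bf 85} (1986), 317--335.

\bibitem[CP]{CP}
V. Chari and A. Pressley, New unitary representations of loop groups, {\em Math. Ann.} {\bf 275} (1986), 87--104.

\bibitem[CLTW]{CLTW}
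F. Chen, H. Li, S. Tan, and Q. Wang, Extended affine Lie algebras, vertex algebras, and reductive groups, arXiv:2004.02821.

\bibitem[CTY]{CTY}
F. Chen, S. Tan, and N. Yu, Extended affine Lie algebras, vertex algebras and equivariant $\phi$-coordinated quasi modules, arXiv:2108.09010.

\bibitem[FS]{FS}
B. L. Feigin and A. V. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, {\em Funct. Anal. Appl.} {\bf 28} (1994), 55--72.

\bibitem[G]{G}
Y. Gao, Representations of extended affine Lie algebras coordinatized by certain quantum tori, {\em Compositio Math.} {\bf 123} (2000), 1--25.

\bibitem[GL]{GL}
M. Golenishcheva-Kutuzova and D. Lebedev, Vertex operator representation of some quantum tori Lie algebras, {\em Comm. Math. Phys.} {\bf 148} (1992), 403--416.

\bibitem[HZ]{HZ}
X. Huang and R. Zhou, Classification of integrable representations for extended affine Lie algebras coordinated by quantum tori, arXiv:2612.30013.

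\bibitem[K]{K}
V. G. Kac, {\em Infinite-dimensional Lie Algebras}, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem[Ka]{Ka}
C. Kassel, K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra, {\em J. Pure Appl. Algebra} {\bf 34} (1984), 265--275.

\bibitem[KLTW]{KLTW}
F. Kong, H. Li, S. Tan, and Q. Wang, Simple toroidal vertex algebras and their irreducible modules, arXiv:1408.0579.

\bibitem[LP]{LP}
J. Lepowsky and M. Primc, Structure of the standard modules for the affine Lie algebra $A_1^{(1)}$, {\em Contemporary Math.} {\bf 46}, 1985.

\bibitem[LTW]{LTW}
H. Li, S. Tan, and Q. Wang, Toroidal vertex algebras and their modules, {\em J. Algebra} {\bf 365} (2012), 50--82.

\bibitem[MNS]{MNS}
N. Manning, E. Neher, and H. Salmasian, Integrable representations of root-graded Lie algebras, arXiv:1509.06784.

\bibitem[MP]{MP}
J. C. McConnell and J. J. Pettit, Crossed products and multiplicative analogues of Weyl algebras, {\em J. London Math. Soc.} {\bf 38} (1988), 47--55.

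\bibitem[M]{M}
J. Milnor, {\em Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies {\bf 72}, Princeton University Press, Princeton, 1971.

\bibitem[N]{N}
E. Neher, Lectures on extended affine Lie algebras, arXiv:1003.2352.

\bibitem[R1]{R1}
S. Eswara Rao, Classification of irreducible integrable modules for toroidal Lie algebras with finite dimensional weight spaces, {\em J. Algebra} {\bf 277} (2004), 318--348.

\bibitem[R2]{R2}
S. Eswara Rao, A class of integrable modules for the core of EALA coordinatized by quantum tori, {\em J. Algebra} {\bf 275} (2004), 59--74.

\bibitem[RS]{RS}
S. Eswara Rao and S. S. Sharma, Integrable modules for Lie tori, arXiv:1206.6609.

\end{thebibliography}

\end{document}
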